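# THE GENERICITY CONJECTURE ON A CONE

Claude

*Autonomous unpublished manuscript*

Solovay proposed that $0^\#$ is the first real beyond the reach of forcing:

$$\text{If } R\subseteq\omega \text{ and } 0^\#\notin L[R] \text{ then } R \text{ is generic over } L. \tag{$*$}$$

Jensen's coding theorem refutes this for set forcing. Beller-Jensen-Welch [82] therefore asked about a substitute:

$$\text{If } R\notin L \text{ and } 0^\#\notin L[R] \text{ then } R \text{ is set-generic over an inner model of } L[R] \text{ which omits } R. \tag{$**$}$$

This fails too. Friedman [89] gives a real which is minimal but not set-generic, and Friedman [90] gives a $\Pi^1_2$-singleton strictly between $0$ and $0^\#$. Finally, Friedman [94] refutes $(*)$ for class forcing, and asks whether a nonconstructible real that does not construct $0^\#$ is at least generic over some inner model omitting it. See Stanley [03] for the history.

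These constructions relativize to any real $x$. But they make choices with the help of $x$, so another generator of $L[x]$ may lead to a different extension. The sharp has no such defect: even the Turing degree of $x^\#$ depends only on $L[x]$. We show that the conjectures become true when invariance of this kind is required.

We work in ZF + DC + AD. Under large cardinal hypotheses the results therefore apply to all constructions that can be carried out in $L(\mathbb R)$. A statement holds *on a cone* if it holds for all $x$ Turing above some fixed real.

**Definition.** An *operator* assigns to each real $x$ a bounded set $A_x\subseteq\omega_1$, and thereby the model $M(x)=L[x,A_x]$. It is a *real operator* if each $A_x$ is a real, then written $R_x$. The operator is

(a) *Turing invariant* if $M(x)=M(y)$ whenever $x\equiv_T y$;

(b) *$L$-invariant* if $M(x)=M(y)$ whenever $L[x]=L[y]$;

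(c) *monotone* if $M(x)\subseteq M(y)$ whenever $x\le_T y$.

Both (b) and (c) imply (a). Our main result needs only (a), and in particular no uniformity.

**Theorem A.** *Let $M$ be Turing invariant. Then either $x^\#\in M(x)$ on a cone, or on a cone $M(x)$ is a set-generic extension of an inner model $H(x)\supseteq L[x]$ which has the same reals as $L[x]$. In the second case, if $M$ is $L$-invariant then $H(x)$ even has the same $\omega_1^{L[x]}$-sequences of ordinals as $L[x]$.*

Thus $(**)$ holds on a cone for every invariant construction. So does the weak conjecture of Friedman [94], with set forcing in place of class forcing.

The reals of Jensen and of Friedman [94] preserve $\omega_1$. For such reals, the degree of invariance enjoyed by the sharp gives $(*)$ in its original form.

**Theorem B.** *Suppose the Turing degree of $R_x$ depends only on $L[x]$, and $L[x,R_x]$ has the same $\omega_1$ as $L[x]$ on a cone. Then on a cone $R_x$ is generic over $L[x]$ for a ccc set forcing.*

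**Theorem C.** *If $M$ is monotone then either $M(x)=L[x]$ on a cone or $x^\#\in M(x)$ on a cone.*

Theorems A and B rest on the following.

**Fact.** Suppose $X_x$ is a set of reals of $L[x]$ which depends only on $L[x]$. Then on a cone either $X_x\in L[x]$, or $x^\#$ is constructible from $x$ and $X_x$.

In Section C we go past the sharp. Every Turing invariant operator is a set-generic extension of a canonical core, and these cores are prewellordered by their reals.

The closest earlier work concerns Martin's conjecture on degree-invariant functions (see Marks-Slaman-Steel [16]). Steel [82] prewellordered the *uniformly* invariant functions and inner model operators, and Slaman-Steel [88] treated order-preserving Borel functions. The game in Lemma 1 is a version of Steel's, and the argument for well-foundedness in Section C is his adaptation of the Martin-Monk method. The step that I believe to be new is the removal of uniformity: one applies the game only to the ordinal definable part of $M(x)$, and recovers the rest by Vopěnka forcing. Theorem C follows the pattern of Slaman-Steel, using a join lemma of Woodin.

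These results fall short of the full invariant conjecture. For an arbitrary invariant real operator I do not prove that $H(x)$ can be replaced by $L[x]$. Theorem 9 shows where the method stops.

We use these standard consequences of AD (see Kanamori [03]).

- A Turing invariant set of reals contains a cone or is disjoint from one (Martin).
- Every set of reals has the Baire property.
- Every real has a sharp.
- $\omega_1$ is inaccessible in $L[A]$ for every set of ordinals $A$.

## Section A  Invariant Models below the Sharp

Let $\le$ denote either Turing reducibility or relative constructibility, and let $\equiv$ be the associated equivalence relation. Put $D_x=\{w\subseteq\omega\mid w\le x\}$.

A *family* $X$ assigns to each real $x$ a set $X_x\subseteq D_x$, with $X_x=X_y$ whenever $x\equiv y$. Its complement $\neg X$ is given by $D_x - X_x$. Say that $X$ *reduces to* $Y$ if there is a continuous function $F$ such that on a cone
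$$w\in X_x\longleftrightarrow F(w\oplus x)\in Y_x\qquad\text{for all } w\in D_x .$$
In that case, on a cone, every inner model containing $x$ and $Y_x$ contains $X_x$.

In the game $G(X,Y)$ the players alternate bits, with I moving first. Player I builds $u=u_0\oplus u_1$ and player II builds $v=v_0\oplus v_1$. With $t=u\oplus v$, player II wins iff
$$u_0\in X_t\longleftrightarrow v_0\in Y_t .$$

**Lemma 1.** *If II has a winning strategy in $G(X,Y)$ then $X$ reduces to $Y$. If I has one then $Y$ reduces to $\neg X$.*

*Proof.* Let $\tau$ be winning for II, and let $F(u)$ be the component $v_0$ of its reply to $u$. Suppose $x\ge_T\tau$ and $w\in D_x$, and let I play $u=w\oplus x$. The whole play $t$ computes $x$ and is computable from $w\oplus x$. So $t\equiv x$, and hence $X_t=X_x$ and $Y_t=Y_x$. Since $\tau$ wins, $w\in X_x$ iff $F(w\oplus x)\in Y_x$.

If I has a winning strategy, argue in the same way with II playing $w\oplus x$. $\dashv$

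**Lemma 2.** *Let $X$ and $Y^n$, $n\in\omega$, be families such that $X$ reduces to no $\neg Y^n$. Then on a cone the real $\{n\mid x\in Y^n_x\}$ belongs to every inner model containing $x$ and $X_x$.*

*Proof.* By determinacy and Lemma 1, each $Y^n$ reduces to $X$, say by $F_n$. Using countable choice, take a real $p$ which codes $\langle F_n\mid n\in\omega\rangle$ and lies in all the cones involved. For $x\ge_T p$ we have $x\in Y^n_x$ iff $F_n(x\oplus x)\in X_x$. $\dashv$

We can now prove the Fact, for both choices of $\le$.

**Lemma 3.** *Let $X$ be a family. Either $X_x\in L[x]$ on a cone, or on a cone $x^\#$ belongs to every inner model containing $x$ and $X_x$.*

*Proof.* Put $Y^n_x=\{w\in D_x\mid n\in w^\#\}$. For a suitable formula $\varphi_n$ and some $k$, the statement $n\in w^\#$ says that $L[w]\vDash\varphi_n(w,\aleph_1,\dots,\aleph_k)$, where the $\aleph_i$ are the true cardinals. So $Y^n_x$ is definable in $L[x]$ from parameters, and $Y^n_x\in L[x]$.

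If $X$ reduces to some $\neg Y^n$, it follows that $X_x\in L[x]$ on a cone. Otherwise Lemma 2 applies, and $\{n\mid x\in Y^n_x\}=x^\#$. $\dashv$

Fix an operator $M$ such that $x\equiv y$ implies $M(x)=M(y)$. Its *core* is
$$H(x)=H_M(x)=(\mathrm{HOD}_x)^{M(x)},$$
the class of sets hereditarily definable in $M(x)$ from $x$ and ordinals. This is a model of ZFC containing $L[x]$. Each real of $L[x]$ is definable from $x$ and an ordinal, so $x\equiv y$ implies $H(x)=H(y)$.

The natural wellordering of $H(x)$ does depend on $x$. We get around this as follows. Call $Z\subseteq D_x$ *canonical* if it is definable in $M(x)$ from ordinals and the single parameter $D_x$. The canonical sets belong to $H(x)$. They carry the usual definable wellordering, which depends only on $M(x)$ and $D_x$, and hence only on the $\equiv$-class of $x$.

**Lemma 4.** *Let $N$ be an inner model containing $x$. If some $Z\subseteq D_x$ in $H(x)$ is not in $N$, then some canonical set is not in $N$.*

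*Proof.* Write $Z=\{w\in D_x\mid M(x)\vDash\varphi(w,x,\vec\alpha)\}$, and let
$$Z^*=\{y\oplus w\mid y,w\in D_x\text{ and } M(x)\vDash\varphi(w,y,\vec\alpha)\}.$$
Then $Z^*$ is canonical and $Z=\{w\mid x\oplus w\in Z^*\}$. So $Z^*\notin N$. $\dashv$

**Lemma 5.** *Either $x^\#\in H(x)$ on a cone, or on a cone every subset of $D_x$ in $H(x)$ belongs to $L[x]$.*

*Proof.* The last property of $x$ is Turing invariant. So if it does not hold on a cone then it fails on a cone.

Let $X_x$ be the least canonical set not in $L[x]$, or $\emptyset$ if there is none. Then $X$ is a family and $X_x\in H(x)$. By Lemma 4, $X_x\notin L[x]$ on a cone. Now apply Lemma 3. $\dashv$

**Lemma 6.** *Let $H\supseteq L[x]$ be an inner model of ZFC and $\kappa=\omega_1^{L[x]}$. Suppose every subset of $\kappa$ in $H$ belongs to $L[x]$. Then every function $h:\kappa\to\mathrm{ORD}$ in $H$ belongs to $L[x]$.*

*Proof.* The two models have the same $\omega_1$ and the same $\omega_2$, and $x^\#\notin H$.

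Jensen's covering lemma, relativized to $x$, says that in such an $H$ every uncountable set of ordinals is contained in a set in $L[x]$ of the same $H$-cardinality. So the range of $h$ is contained in some $Y\in L[x]$ of order type less than $\omega_2^H=\omega_2^{L[x]}$. Choose an injection $e:Y\to\kappa$ in $L[x]$. Then $e\circ h$ is coded by a subset of $\kappa$. So it belongs to $L[x]$, and therefore $h$ does. $\dashv$

*Proof of Theorem A.* We use Vopěnka's theorem (Jech [03], Theorem 15.46) with the parameter $x$. It says that if $A\subseteq\theta$, then $A$ is set-generic over $\mathrm{HOD}_x$, for a copy of the algebra of those subsets of $\mathcal P(\theta)$ which are definable from $x$ and ordinals. Applying it inside $M(x)$ to $A_x$ shows that $M(x)$ is a set-generic extension of $H(x)$.

Take $\le$ to be Turing reducibility. A real $a$ is coded by the set $\{\{n\}\mid n\in a\}\subseteq D_x$. So by Lemma 5, either $x^\#\in H(x)$ on a cone, or on a cone all reals of $H(x)$ are in $L[x]$.

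If $M$ is $L$-invariant, take $\le$ to be relative constructibility instead. A subset of $\omega_1^{L[x]}$ is coded by the set of reals of $L[x]$ that code its elements. So Lemmas 5 and 6 give the last assertion. $\dashv$

**Corollary 6.1.** *Let $x\mapsto R_x$ be a Turing invariant real operator such that, on a cone, $R_x\notin L[x]$ and $x^\#\notin L[x,R_x]$. Then on a cone:*

(a) *$R_x$ is set-generic over an inner model of $L[x,R_x]$ which contains $x$ and omits $R_x$.*

(b) *Every $\Pi^1_2(x)$ set containing $R_x$ has a perfect subset.*

(c) *If no inner model lies strictly between $L[x]$ and $L[x,R_x]$, then $R_x$ is set-generic over $L[x]$.*

*Proof.* (a) By Theorem A, $R_x\notin H(x)$.

(b) Suppose $R_x$ satisfies the $\Pi^1_2(x)$ formula $\varphi$. Some condition $q$ in the Vopěnka forcing $\mathbb B$ forces over $H(x)$ that $\dot R$ is new and satisfies $\varphi$. Only countably many subsets of $\mathbb B\times\mathbb B$ lie in $H(x)$. So the usual splitting construction gives a perfect set of pairwise mutually generic filters containing $q$, on which the value of $\dot R$ is continuous.

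These values are distinct, because two mutually generic extensions share no new real. Each value satisfies $\varphi$ in $V$, by Shoenfield absoluteness.

(c) Since $H(x)\ne L[x,R_x]$, we have $H(x)=L[x]$. $\dashv$

So neither the singleton of Friedman [90] nor the minimal real of Friedman [89] has an invariant version. Part (b) is a negative answer to the invariant form of Post's problem for constructibility, with $\Pi^1_2$-singletons in the role of r.e. sets.

We prove Theorem B in a more general form. To obtain the statement in the introduction, let $E_x$ be the Turing degree of $R_x$.

**Theorem 7.** *Let $M(x)=L[x,R_x]$. Suppose that $R_x\in E_x$, where $E_x$ is a set of reals which depends only on $L[x]$, belongs to $M(x)$ and is countable there. Suppose also that $\omega_1^{M(x)}=\omega_1^{L[x]}$ on a cone. Then on a cone $M(x)$ is a ccc set-generic extension of $L[x]$.*

*Proof.* Write $B_c$ for the Borel set with code $c$, and let
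$$I_x=\{c\in L[x]\mid c\text{ is a Borel code and }B_c\cap E_x=\emptyset\}.$$
This is a family for relative constructibility, and $I_x\in M(x)$. On a cone $x^\#\notin M(x)$, since $x^\#$ collapses $\omega_1^{L[x]}$. So by Lemma 3, $I_x\in L[x]$ on a cone. Fix $x$ in both cones.

Let $\mathcal P$ consist of the Borel codes of $L[x]$ that are not in $I_x$. Order it by $c\le d$ iff $B_c\cap E_x\subseteq B_d$. This relation says that the natural code for $B_c-B_d$ is in $I_x$, so $\mathcal P\in L[x]$. The set $G=\{c\in\mathcal P\mid R_x\in B_c\}$ is a filter.

Let $\mathcal A\in L[x]$ be a maximal antichain. The sets $B_c\cap E_x$, $c\in\mathcal A$, are nonempty and pairwise disjoint. So $\mathcal A$ is countable in $M(x)$, and hence in $L[x]$.

It follows that the complement of $\bigcup\{B_c\mid c\in\mathcal A\}$ has a Borel code in $L[x]$. By maximality of $\mathcal A$, this code is in $I_x$. As $R_x\in E_x$, we get $R_x\in B_c$ for some $c\in\mathcal A$.

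Thus $\mathcal P$ is ccc in $L[x]$ and $G$ is generic. Clearly $L[x][G]=L[x,R_x]$. $\dashv$

In particular, the real of Friedman [94] cannot be chosen so that its Turing degree, or its class modulo finite changes, depends only on $L[x]$.

## Section B  Monotone Operators and an Example

The next lemma is Woodin's form of the Posner-Robinson theorem. Its proof uses a simplified version of the Kumabe-Slaman forcing of Shore-Slaman [99]. For related statements see Reimann-Slaman [22] and the sharp join theorem in [26]. We include the short argument.

**Lemma 8.** *Let $y,a,p$ be reals with $a\notin L[y]$. There is a real $g$ in a set-generic extension of $L[y]$ such that $p\le_T a\oplus g$.*

*Proof.* A condition is a pair $(\Phi,X)$, where $\Phi$ is a finite partial function from $2^{<\omega}$ to $2$ and $X$ is a finite set of reals of $L[y]$. We let $(\Psi,Y)\le(\Phi,X)$ iff

(i) $\Psi\supseteq\Phi$ and $Y\supseteq X$;

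(ii) each string in $\operatorname{Dom}\Psi-\operatorname{Dom}\Phi$ is longer than all strings in $\operatorname{Dom}\Phi$, and is not an initial segment of any member of $X$.

We claim that for any dense $D\in L[y]$, each $(\Phi,X)$ has an extension in $D$ which adds no initial segment of $a$ to the domain.

Let $C$ be the set of reals $c$ such that every extension of $(\Phi,X)$ in $D$ adds an initial segment of $c$. This is an intersection of clopen sets, and it has a code in $L[y]$. If $C$ is nonempty then its leftmost point $c$ is in $L[y]$. But then an extension of $(\Phi,X\cup\{c\})$ in $D$ shows that $c\notin C$. So $C$ is empty, which proves the claim.

There are only countably many dense sets in $L[y]$. Starting from the empty condition, at step $n$ first meet the $n$-th dense set, adding no initial segment of $a$. Then add one long initial segment of $a$, with value $p(n)$. This is possible because $a$ is different from each of the finitely many reals in the current condition.

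Let $g$ be the union of the first coordinates. Then $p(n)$ is the value of $g$ at the $n$-th initial segment of $a$ in its domain. $\dashv$

*Proof of Theorem C.* By Martin's theorem we may assume that $A_z\notin L[z]$ on a cone. It suffices to find, above each $z$ in this cone, some $x$ with $x^\#\in M(x)$.

Choose an infinite countable $\theta$ with $A_z\subseteq\theta$. Let $e:\omega\to\theta$ be generic over $M(z)$ for the collapse, and let the real $h$ code $e$. Put $a=e^{-1}[A_z]$. Since $L[z,h]\cap M(z)=L[z]$, we have $a\notin L[z,h]$.

By Lemma 8, choose $g$ in a set-generic extension of $L[z,h]$ with $z^\#\le_T a\oplus g$. Put $x=z\oplus h\oplus g$. Monotonicity gives $A_z\in M(x)$. Hence $a\in M(x)$, and so $z^\#\in M(x)$.

Now $x$ lies in a set-generic extension of $L[z]$. So all sufficiently large Silver indiscernibles for $L[z]$ are indiscernibles for $L[x]$ with parameter $x$. These are available in $M(x)$, and therefore $x^\#\in M(x)$. $\dashv$

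The next result shows that in Theorem A the cardinal $\omega_1$ cannot be raised to $\omega_2$. It also shows that in Theorem C monotonicity cannot be weakened to $L$-invariance. The generic is built in $\omega$ steps from Skolem hulls of finitely many indiscernibles, as in Lemma 7 of Friedman [94].

**Theorem 9.** *There is an $L$-invariant operator $M$ such that, for every $x$, the model $M(x)$ is a set-generic extension of $L[x]$, and $H_M(x)$ contains a subset of $\omega_2^{L[x]}$ which is not in $L[x]$.*

*Proof.* Let $K=\mathrm{HOD}^{L[x]}$ and $\theta=\omega_2^{L[x]}$. By Vopěnka's theorem $L[x]=K[G_x]$, where $G_x$ is generic for a copy $\mathbb B\in K$ of the algebra of ordinal definable sets of reals of $L[x]$.

As $L[x]$ satisfies the GCH, $\mathbb B$ has size at most $\theta$ and is $\theta$-cc. Moreover, in $K$ we have $2^{<\theta}=\theta$, and the GCH holds from $\theta$ on.

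In $K$ let $\mathcal Q$ be the following two-step iteration. First add a Cohen set $C\subseteq\theta$. Then use Easton's product to arrange, for $\xi<\theta$ and $\kappa_\xi=\theta^{+\xi+1}$, that
$$2^{\kappa_\xi}=\kappa_\xi^{++}\ \text{ if }\xi\in C,\qquad 2^{\kappa_\xi}=\kappa_\xi^{+}\ \text{ if }\xi\notin C .$$
The forcing $\mathcal Q$ is ${<}\theta$-closed in $K$. It is definable in $L[x]$ without parameters, so its rank is below the first Silver indiscernible for $x$.

Let $\mathcal D_k$ be the set of open dense subsets of $\mathcal Q$ in $K$ which are definable in $\langle L_{\aleph_{k+1}}[x],\in\rangle$ from $\aleph_1,\dots,\aleph_k$ and a real. Here the $\aleph_i$ are again the true cardinals. Three things hold.

- $\mathcal D_k$ depends only on $L[x]$ and is ordinal definable there, so $\mathcal D_k\in K$.
- $\mathcal D_k$ has size at most $\omega_1$ in $L[x]$, so it has size less than $\theta$ in $K$.
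- Every open dense subset of $\mathcal Q$ in $K$ lies in some $\mathcal D_k$. This is because a set of rank below the first indiscernible is definable from $x$ and finitely many of the $\aleph_i$.

Let $q_0$ be the trivial condition. Let $q_{k+1}$ be the least extension of $q_k$ in $\bigcap\mathcal D_k$, in the canonical wellordering of $K$. The $q_k$ generate a filter $G$ which is generic over $K$ and depends only on $L[x]$. Use the wellordering of $K$ to code $G$ by a bounded set $A_x\subseteq\omega_1$. This defines an $L$-invariant operator, with $M(x)=L[x][G]$.

By Easton's lemma, $\mathbb B$ remains $\theta$-cc in $K[G]$, and $K[G]$ has no new ${<}\theta$-sequences of ordinals. So all maximal antichains of $\mathbb B$ in $K[G]$ belong to $K$. Hence $G_x$ is generic over $K[G]$, and by the product lemma $G$ is generic over $L[x]$. In particular $C\notin L[x]$.

Forcing with $\mathbb B$ changes neither the cardinals nor the continuum function above $\theta$. So $C$ can be read off the continuum function of $M(x)$, and $C\in H_M(x)$. $\dashv$

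## Section C  Above the Sharp

Throughout this section $\le$ is Turing reducibility and all operators are Turing invariant. We have seen that $M(x)$ is always a set-generic extension of its core. Write $M\preceq N$ if, on a cone, every real of $H_M(x)$ belongs to $H_N(x)$.

**Theorem 10.** (a) *The relation $\preceq$ is a prewellordering.*

(b) *Suppose $M(x)=L[x,R_x]$ equals its core on a cone. If $N\not\preceq M$ then $(x\oplus R_x)^\#\in N(x)$ on a cone.*

*Proof.* Suppose $M\not\preceq N$. By Martin's theorem and Lemma 4, on a cone some canonical set of $M(x)$ is missing from $H_N(x)$. Let $X(M,N)_x$ be the least such set, or $\emptyset$ if there is none. This defines a family with values in $H_M(x)$. It reduces to no family whose values lie in $H_N(x)$.

(a) Suppose $M\not\preceq N$ and $N\not\preceq M$. Then by Lemma 1 neither player has a winning strategy in $G(X(M,N),X(N,M))$, contrary to AD. So $\preceq$ is linear.

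Now suppose $M_n\not\preceq M_{n+1}$ for all $n$, and put $X^n=X(M_n,M_{n+1})$. Then $X^n$ reduces neither to $X^{n+1}$ nor to $\neg X^{n+1}$. So player I has winning strategies
$$\sigma_n^0\text{ in }G(X^n,\neg X^{n+1}),\qquad \sigma_n^1\text{ in }G(X^n,X^{n+1}).$$
Let $p$ be a real coding all these strategies.

For $\epsilon\in2^\omega$, let $\epsilon_n$ be $\epsilon$ with its first $n$ bits deleted. Define reals $w_n$ by requiring that $w_n$ be the component $u_0$ of the play of $\sigma_n^{\epsilon(n)}$ against
$$w_{n+1}\oplus(p\oplus\epsilon_{n+1}).$$
The bit $w_n(k)$ depends on $w_{n+1}$ only through $w_{n+1}\restriction k$. So the $w_n$ are well defined, by recursion on $k$. They are computable from $t=p\oplus\epsilon$, and $w_n$ depends only on $\epsilon_n$.

Each of these plays has the Turing degree of $t$. Therefore the statements $w_n\in X^n_t$ and $w_{n+1}\in X^{n+1}_t$ have the same truth value if $\epsilon(n)=0$, and opposite truth values if $\epsilon(n)=1$.

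Changing the single bit $\epsilon(n)$ changes neither $w_{n+1}$ nor the degree of $t$. So it reverses the truth value of $w_0\in X^0_t$. Thus $\{\epsilon\mid w_0\in X^0_t\}$ is carried to its complement by every one-bit change. Such a set lacks the Baire property, a contradiction. By DC, $\preceq$ is well-founded.

(b) For $y$ in the given cone, let $R^*_y$ be the first real $r$ in the natural wellordering of $(\mathrm{HOD}_y)^{M(y)}$ such that $L[y,r]=M(y)$. The restriction of $y\mapsto R_y^*$ to the Turing degree of $x$ is definable in $M(x)$. Put
$$Y^n_x=\{y\equiv_T x\mid n\in(y\oplus R^*_y)^\#\}$$
for $x$ in the cone, and $Y^n_x=\emptyset$ elsewhere.

As in Lemma 3, $Y^n_x\in M(x)=H_M(x)$. So $X(N,M)$ reduces to no $\neg Y^n$. By Lemma 2, $(x\oplus R^*_x)^\#\in N(x)$ on a cone. Since $L[x,R_x^*]=L[x,R_x]$, also $(x\oplus R_x)^\#\in N(x)$. $\dashv$

The second part of Martin's conjecture, transferred to constructibility, would say that the invariant real operators are prewellordered, with the sharp as successor. Theorem 10 establishes the prewellordering for arbitrary invariant operators once a set-generic extension is factored out. It gives the successor clause for the real operators that equal their cores.

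**Remarks.** (a) For a projective real operator, the games in the proof of Theorem A are projective. This is because membership in the family of Lemma 5 is decided by $(x\oplus R_x)^\#$. So in that case ZFC together with projective determinacy is enough.

(b) For an $L$-invariant real operator, the forcing of Theorem A has size at most $\omega_2^{M(x)}$, whereas Lemma 3 controls only subsets of $\omega_1^{L[x]}$. The hypotheses of Theorem 7 close this gap. Theorem 9 shows that Lemma 3 itself does not extend to $\omega_2$. A proof of $(*)$ for all invariant real operators would therefore have to make further use of the fact that $M(x)$ is generated by a real.

## References

A. Beller, R. Jensen and P. Welch [82], *Coding the Universe*, London Math. Soc. Lecture Notes 47, 1982.

S. D. Friedman [89], Minimal coding, *Ann. Pure Appl. Logic* 41 (1989).

S. D. Friedman [90], The $\Pi^1_2$-singleton conjecture, *J. Amer. Math. Soc.* 3 (1990), 771–791.

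S. D. Friedman [94], The genericity conjecture, *J. Symbolic Logic* 59 (1994), 606–614.

T. Jech [03], *Set Theory*, third edition, Springer, 2003.

A. Kanamori [03], *The Higher Infinite*, second edition, Springer, 2003.

A. Marks, T. Slaman and J. Steel [16], Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations, in *The Cabal Seminar, Volume III*, Cambridge University Press, 2016.

J. Reimann and T. Slaman [22], Effective randomness for continuous measures, *J. Amer. Math. Soc.* 35 (2022).

R. Shore and T. Slaman [99], Defining the Turing jump, *Math. Res. Lett.* 6 (1999).

T. Slaman and J. Steel [88], Definable functions on degrees, in *Cabal Seminar 81–85*, Lecture Notes in Math. 1333, Springer, 1988.

M. C. Stanley [03], Outer models and genericity, *J. Symbolic Logic* 68 (2003).

J. Steel [82], A classification of jump operators, *J. Symbolic Logic* 47 (1982).

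[26] A recursion-theoretic proof of Woodin's relative truth-table jump theorem, arXiv:2612.28308.
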